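\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The hardness of recognizing Cayley graphs and Haar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a Cayley graph exactly when its automorphism group has a regular subgroup. This condition can be tested in polynomial time for cyclic subgroups, and it is natural to ask for such a test in general. We show that a polynomial-time test would decide the satisfiability of $3$-CNF formulas with $N$ clauses in time $\exp(N^{2/5+o(1)})$. Under the Exponential Time Hypothesis, Cayley graphs of order $n$ cannot even be recognized in time $\exp((\log n)^{5/2-\varepsilon})$. This remains true when the input is a vertex-transitive Haar graph given together with its automorphism group. The same lower bound holds for recognizing Haar graphs, and for recognizing $m$-Cayley graphs for each fixed $m$.

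\emph{Keywords}: Cayley graph; Haar graph; $m$-Cayley graph; regular subgroup; Exponential Time Hypothesis.

\emph{MSC2020}: 05C25, 20B25, 68Q17.
\end{abstract}

\section{Introduction}

Groups acting freely on graphs are among the oldest subjects of algebraic graph theory. A graph is an \emph{$m$-Cayley graph} of a group $G$ if it admits $G$ as a semiregular group of automorphisms with $m$ orbits on vertices. By Sabidussi's theorem~\cite{Sab}, the case $m=1$ gives the Cayley graphs. If $m=2$ and both orbits are independent sets, the graph is a \emph{Haar graph}. When one starts from the group, the basic question is whether $G$ is the full automorphism group of such a graph. This was settled for Cayley graphs by Godsil~\cite{Godsil}, for Haar graphs by Morris and Spiga~\cite{MS}, and for regular $m$-partite graphs with $m\geq3$ by Du, Feng, Xia and Yang~\cite{DFXY}.

Much less is known when one starts from the graph. One of the motivations for~\cite{DFXY} was the question of Est\'elyi and Pisanski~\cite{EP}: which Haar graphs are Cayley graphs? Feng, Kov\'acs, Wang and Yang~\cite{FKWY} found the groups all of whose Haar graphs are Cayley, while Conder, Est\'elyi and Pisanski~\cite{CEP} constructed vertex-transitive Haar graphs that are not Cayley. Recently, Su and Xia~\cite{SX} proved the McKay--Praeger conjecture that almost all vertex-transitive graphs are Cayley. These results do not say how to decide the question for an individual graph, which leads to the following well-known problem.

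\begin{problem}\label{prob}
Can one decide in polynomial time whether a given graph is a Cayley graph?
\end{problem}

Evdokimov and Ponomarenko~\cite{EvP} gave a polynomial-time algorithm that recognizes Cayley graphs of cyclic groups, and Nedela and Ponomarenko~\cite{NP} did the same for abelian groups of order $4p$. An edge-colored version was studied in~\cite{BFGMR}. The automorphism group of any graph can be computed in quasipolynomial time~\cite{Babai,Mathon}, so vertex-transitivity can be tested within that time. In the other direction, Lubiw~\cite{Lubiw} proved that it is NP-complete to decide whether a graph has a fixed-point-free automorphism of order $2$. That result concerns $m$-Cayley graphs with $m$ equal to half the order, where a hard instance can be written into the many orbits. To our knowledge, no superpolynomial lower bound under a standard hypothesis was known for any fixed $m$.

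Since the recognition of Cayley graphs is in NP, a negative answer to Problem~\ref{prob} needs some assumption. The \emph{Exponential Time Hypothesis} (ETH)~\cite{IP} states that, for some $\eta>0$, satisfiability of $3$-CNF formulas with $v$ variables cannot be decided in time $O(2^{\eta v})$. By the Sparsification Lemma~\cite{IPZ}, it implies that satisfiability of $3$-CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$. Our main result answers Problem~\ref{prob} under this hypothesis.

\begin{theorem}\label{main}
Assume ETH, and let $\varepsilon>0$. None of the following can be decided for graphs $\Gamma$ of order $n$ in time $\exp(O((\log n)^{5/2-\varepsilon}))$:
\begin{enumerate}[\rm(a)]
\item whether a connected vertex-transitive Haar graph $\Gamma$ is a Cayley graph;
\item whether a connected vertex-transitive bipartite graph $\Gamma$ is a Haar graph;
\item whether $\Gamma$ is an $m$-Cayley graph, for any fixed $m\geq1$.
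\end{enumerate}
This holds even if generators of $\Aut(\Gamma)$ are part of the input.
\end{theorem}

The bound excludes polynomial time, and also time $n^{O(\log n)}$, which suffices to test isomorphism of groups of order $n$~\cite{Miller}. Theorem~\ref{main} follows from an unconditional reduction.

\begin{theorem}\label{reduction}
Given a $3$-CNF formula $\varphi$ with $N$ clauses, one can construct in time $\exp(N^{2/5+o(1)})$ two connected vertex-transitive bipartite graphs $\Gamma_\varphi$ and $\Gamma'_\varphi$, with generators of their automorphism groups, such that:
\begin{enumerate}[\rm(a)]
\item $\Gamma_\varphi$ is a Haar graph, and it is a Cayley graph if and only if $\varphi$ is satisfiable;
\item $\Gamma'_\varphi$ is a Haar graph if and only if $\varphi$ is satisfiable;
\item each graph has order $n\leq\exp(N^{2/5+o(1)})$, and its automorphism group is solvable of order at most $n^{\log n}$.
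\end{enumerate}
\end{theorem}

For graphs with at most $n^{\log n}$ automorphisms, the lower bound is close to the truth. A regular subgroup has at most $\log n$ generators, so once $\Aut(\Gamma)$ is given, an exhaustive search takes time $\exp(O((\log n)^3))$. For arbitrary graphs we do not determine the exact complexity: we prove neither NP-hardness nor a quasipolynomial upper bound.

Section~\ref{Sec2} introduces a class of matrix equations and explains the idea of the proof. Section~\ref{Sec3} turns these equations into graphs, and Section~\ref{Sec4} turns formulas into these equations. The two theorems are proved in Section~\ref{Sec5}. All groups and graphs are finite, graphs are simple and undirected, maps act on the left, and logarithms are to base $2$.

\section{Approach}\label{Sec2}

For $a\geq1$, let $U_a$ be the group of block matrices
\[
A(X,Y,Z)=\begin{pmatrix}I&X&Z\\0&I&Y\\0&0&I\end{pmatrix},
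\]
where $X$, $Y$ and $Z$ are $a\times a$ matrices over $\F_2$. It has nilpotency class $2$. For $A=A(X,Y,Z)$ and $A'=A(X',Y',Z')$, we have
\begin{equation}\label{EqU}
A^2=1\iff XY=0,\qquad AA'=A'A\iff XY'=X'Y.
\end{equation}
A \emph{short form} is a function of $(X,Y)$ that is either one entry, or the sum of two distinct entries, of the pair $(X,Y)$. We also regard a short form as a homomorphism $U_a\to\F_2$.

\begin{definition}\label{DefSystem}
A \emph{matrix system} consists of an integer $a\geq1$, a graph on a set $J$, a set $\cL$ of short forms, and bits $c_\Lambda(i)\in\F_2$ for $\Lambda\in\cL$ and $i\in J\cup\{\sigma\}$. Here $\sigma$ is a new symbol, declared adjacent to every element of $J$. A \emph{solution} is a family of $a\times a$ matrices $X(i)$, $Y(i)$, indexed by $i\in J\cup\{\sigma\}$, such that
\begin{enumerate}[\rm(S1)]
\item $\Lambda(X(i),Y(i))=c_\Lambda(i)$ for all $i$ and all $\Lambda\in\cL$;
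\item $X(i)Y(i)=0$ for all $i$;
\item $X(i)Y(j)=X(j)Y(i)$ whenever $i$ and $j$ are adjacent.
\end{enumerate}
A \emph{partial solution} is a family indexed by $J$ alone that satisfies the same conditions. The system is \emph{consistent} if the linear equations (S1) are solvable for each $i\in J\cup\{\sigma\}$.
\end{definition}

We attach a group to a matrix system. Order $J$, and let $\mathcal N$ be the set of nonadjacent pairs $i<j$ in $J$. Let $Q=\F_2^J\times\F_2^{\mathcal N}$, with multiplication
\[
(v,z)(v',z')=\big(v+v',\ z+z'+(v_jv_i')_{(i,j)\in\mathcal N}\big).
\]
The elements $x_i=(e_i,0)$, where $e_i$ is a standard basis vector, are involutions generating $Q$. They commute when their indices are adjacent, and $Q$ has class at most $2$. In any group of class at most $2$ generated by involutions with these commuting relations, the derived subgroup is elementary abelian of rank at most $|\mathcal N|$. Such a group therefore has order at most $|Q|$, and so $Q$ is the universal group of this kind.

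Let $\widehat Q=Q\times\langle\sigma\rangle$ with $\sigma$ of order $2$, and put $x_\sigma=\sigma$. Each $c_\Lambda$ extends to a homomorphism $c_\Lambda\colon\widehat Q\to\F_2$ with $c_\Lambda(x_i)=c_\Lambda(i)$. Define
\[
L=\{(A,y)\in U_a\times\widehat Q\mid \Lambda(A)=c_\Lambda(y)\text{ for all }\Lambda\in\cL\},
\]
and let $H$ be the kernel of the projection $L\to\widehat Q$. We say that a subgroup of $\widehat Q$ \emph{lifts} if some subgroup of $L$ projects isomorphically onto it.

\begin{lemma}\label{LemLift}
If the system is consistent, then $L\to\widehat Q$ is surjective. The system has a solution if and only if $\widehat Q$ lifts, and it has a partial solution if and only if $Q$ lifts.
\end{lemma}

\begin{proof}
Consistency says that every generator $x_i$ has a preimage in $L$. A lift of $\widehat Q$ is the same as a homomorphism $\rho\colon\widehat Q\to U_a$ with $\Lambda\circ\rho=c_\Lambda$ for all $\Lambda\in\cL$. Since $U_a$ has class $2$, the universal property and~\eqref{EqU} show that $x_i\mapsto A(X(i),Y(i),Z(i))$ extends to a homomorphism exactly when (S2) and (S3) hold. The condition on $\Lambda\circ\rho$ is then (S1). The argument for $Q$ is the same.
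\end{proof}

The key idea is to build a graph of order $2^{O(a+|J|^2)}$ whose regular subgroups come from lifts of $\widehat Q$. The group $U_a$ acts on a vector space of order $2^{O(a)}$, and an automorphism of order a power of $3$ forces every regular subgroup to contain the translations of that space. A solution of the system has $2a^2$ bits for each element of $J$. Taking $|J|$ near $\sqrt a$ therefore leaves room for about $(\log n)^{5/2}$ unknown bits in a graph of order $n$. Section~\ref{Sec4} shows that this room can be used for an arbitrary formula of nearly that size.

\section{Graphs from matrix systems}\label{Sec3}

Throughout this section we fix a consistent matrix system. Let $B=B_1\oplus B_2\oplus B_3$ be the natural module of $U_a$, where each $B_j$ is a copy of $\F_2^a$, and write $B_{<j}=\sum_{i<j}B_i$. Let $V=B\oplus B$, with $U_a$ acting diagonally.

\begin{lemma}\label{LemSets}
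The following subsets of $V$ can be given explicitly.
\begin{enumerate}[\rm(a)]
\item A family $\cP$ of $3a+4$ subsets, including $V$, whose common stabilizer in $\GL(V)$ is $U_a$.
\item For each short form $\Lambda$, disjoint nonempty sets $T_\Lambda(0),T_\Lambda(1)\subseteq V\setminus\{0\}$ such that $AT_\Lambda(\epsilon)=T_\Lambda(\epsilon+\Lambda(A))$ for all $A\in U_a$ and $\epsilon\in\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $V$, $B\oplus0$, $0\oplus B$ and $\{(u,u)\mid u\in B\}$. Their common stabilizer is $\GL(B)$ acting diagonally. Add the set $(e+B_{<j})\times\{0\}$ for each standard basis vector $e$ of each $B_j$. The common stabilizer is now $U_a$.

For (b), an entry of $X$ or $Y$ has the form $\lambda(Au-u)$. Here $u$ is a basis vector of $B_j$ with $j=2$ or $3$, and $\lambda$ is a coordinate functional of $B_{j-1}$, regarded as a functional on $B_{<j}$. Note that $\lambda(Af)=\lambda(f)$ for $f\in B_{<j}$. If $\Lambda$ is the sum of two entries, described by $(j,u,\lambda)$ and $(j',u',\lambda')$, take
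\[
T_\Lambda(\epsilon)=\{(u+f,u'+f')\mid f\in B_{<j},\ f'\in B_{<j'},\ \lambda(f)+\lambda'(f')=\epsilon\}.
\]
If $\Lambda$ is a single entry, take $T_\Lambda(\epsilon)=\{(u+f,0)\mid f\in B_{<j},\ \lambda(f)=\epsilon\}$.
\end{proof}

Let $\F_4=\{0,1,\omega,\omega^2\}$ and $W=V\otimes_{\F_2}\F_4$. Write $w\mapsto\overline w$ for the conjugation that fixes $V$ and interchanges $\omega$ and $\omega^2$. Elements of $\GL(V)$ act $\F_4$-linearly on $W$ and commute with conjugation. Put $\Omega=W\times Q$, and let $\omega$ act on $\Omega$ by multiplication in the first coordinate.

Let $E_1,\dots,E_r$ be the following list of symmetric relations on $\Omega$:
\begin{enumerate}[\rm(R1)]
\item $E_1=E_2=\Omega\times\Omega$, and $E_3=E_4$ is the equality relation;
\item for each $i\in J$, the set of pairs $((w,x),(w,xx_i))$;
\item for each $P\in\cP$, the set of pairs $((w,x),(w',x))$ with $w+w'\in P$;
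\item for each $\Lambda\in\cL$, the set of pairs $((w,x),(w',x))$ with
\[
w+w'\in\omega T_\Lambda(c_\Lambda(x))\cup\omega^2T_\Lambda(c_\Lambda(x\sigma)).
\]
\end{enumerate}
Set $(s_1,s_2,s_3,s_4)=(0,1,3,7)$. Choose positive multiples $s_5,\dots,s_r$ of $3$ greedily, so that the differences $s_k-s_l$ with $k\neq l$ are nonzero and pairwise distinct. Each step has to avoid $O(r^3)$ values, so $\max s_k=O(r^3)$. Let $q$ be the least power of $3$ exceeding $2\max s_k$. The differences remain distinct modulo $q$.

Define a bipartite graph $\Gamma$ on $\Omega\times\Z_q\times\{0,1\}$ by the rule
\[
(\alpha,d,0)\sim(\beta,d+s_k,1)\iff(\alpha,\beta)\in\omega^dE_k\qquad(1\leq k\leq r),
\]
with no other edges. We call the sets $\Omega\times\{d\}\times\{i\}$ the \emph{cells}, and the two parts given by the last coordinate the \emph{sides}. The edges from $E_1$ and $E_2$ show that $\Gamma$ is connected.

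Write a vertex as $(w,x,d,i)$. The translations $w\mapsto w+b$ with $b\in W$ form a group of automorphisms, which we identify with $W$. The map
\[
\delta\colon(w,x,d,i)\mapsto(\omega w,x,d+1,i)
\]
is an automorphism of order $q$. Let $F=W\rtimes\langle\delta\rangle$. The group $L$ acts faithfully on the vertices by
\begin{equation}\label{EqAction}
\begin{aligned}
(A,y)&\colon(w,x,d,i)\mapsto(Aw,\,yx,\,d,\,i),\\
(A,y\sigma)&\colon(w,x,d,i)\mapsto(A\overline w,\,yx,\,-d,\,1-i),
\end{aligned}
\end{equation}
where $y\in Q$. Both kinds of element normalize $W$. The first kind centralizes $\delta$ and the second inverts it.

\begin{lemma}\label{LemAut}
We have $\Aut(\Gamma)=F\rtimes L$. In particular, $\Gamma$ is vertex-transitive.
\end{lemma}

\begin{proof}
Let $g\in\Aut(\Gamma)$. We determine $g$ in three steps.

\smallskip
\textsf{Step 1}: the action on cells.
\smallskip

Two vertices in the same cell have at least $2|\Omega|$ common neighbors, because of $E_1$ and $E_2$. For two vertices in different cells on the same side, all common neighbors lie in a single cell, because the differences $s_k-s_l$ are distinct. Vertices on opposite sides have no common neighbor. Hence $g$ permutes the cells.

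Label the cells by $(d,i)$, and call $e-d$ the \emph{offset} of the pair of cells $(d,0)$, $(e,1)$. The pairs joined by a complete bipartite graph are those of offset $0$ or $1$, and they form a cycle of length $2q$. The maps
\begin{equation}\label{EqCells}
(d,i)\mapsto(d+t,i),\qquad(d,i)\mapsto(t-d,1-i)\qquad(t\in\Z_q)
\end{equation}
preserve all offsets and form a subgroup of index $2$ in the automorphism group of this cycle. The other coset contains the map $(d,0)\mapsto(-d,0)$, $(e,1)\mapsto(1-e,1)$, so its elements change an offset $s$ into $1-s$. There are edges of offset $3$ but none of offset $-2$. Therefore $g$ acts on the cells by one of the maps~\eqref{EqCells}. Multiplying by a power of $\delta$, we may assume $t=0$.

\smallskip
\textsf{Step 2}: the action inside the cells.
\smallskip

On each cell, $g$ induces a permutation of the coordinate $\Omega$. The edges from $E_3$ and $E_4$ force these permutations to agree on cells of offset $3$ or $7$. Since $7-3$ is a unit modulo $q$, they are all equal to one permutation $\pi$. Each $E_k$ is symmetric, and either $s_k$ is divisible by $3$ or $E_k$ is invariant under $\omega$. It follows that a map of the form now obtained is an automorphism if and only if
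\begin{equation}\label{EqPi}
\pi(\omega^dE_k)=\omega^{\pm d}E_k\quad\text{for all $d$ and $k$},
\end{equation}
where the sign is $+$ if the sides are preserved and $-$ if they are interchanged.

By (R2), $\pi$ commutes with right multiplication by $Q$, so $\pi(w,x)=(\pi_0(w),y_wx)$ for a permutation $\pi_0$ of $W$ and elements $y_w\in Q$. By (R3) with $P=V$, the map $\pi$ permutes three equivalence relations, namely congruence modulo $V$, $\omega V$ and $\omega^2V$ with $x$ held fixed. They generate the relation of having the same $x$. Hence $y_w=y$ does not depend on $w$. After a translation, we may assume $\pi_0(0)=0$.

Suppose that the sign is $+$. Then $\pi_0$ preserves each of the three congruences. Write elements of $W$ as $\omega u+\omega^2v$ with $u,v\in V$. The classes modulo $\omega^2V$, $\omega V$ and $V$ are determined by $u$, $v$ and $u+v$ respectively. Thus
\[
\pi_0(\omega u+\omega^2v)=\omega\phi(u)+\omega^2\psi(v),
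\]
where $\phi(0)=\psi(0)=0$ and $\phi(u)+\psi(v)$ depends only on $u+v$. This gives $\phi(u)+\psi(v)=\phi(u+v)=\psi(u+v)$, so $\phi=\psi$ is additive. Hence $\pi_0(w)=Aw$ for some $A\in\GL(V)$. If the sign is $-$, the same argument applied to $w\mapsto\pi_0(\overline w)$ gives $\pi_0(w)=A\overline w$.

\smallskip
\textsf{Step 3}: the conditions on $A$ and $y$.
\smallskip

Every $\pi$ of this form satisfies~\eqref{EqPi} for (R1) and (R2). By Lemma~\ref{LemSets}(a), it satisfies~\eqref{EqPi} for (R3) exactly when $A\in U_a$. For (R4) it suffices to consider $d=0$. Put $c=c_\Lambda$ and $T=T_\Lambda$. The set that defines the relation at $yx$ is
\[
\omega T\big(c(x)+c(y)\big)\cup\omega^2T\big(c(x)+c(y)+c(\sigma)\big).
\]
The image under $\pi_0$ of the set that defines it at $x$ is
\begin{align*}
&\omega T\big(c(x)+\Lambda(A)\big)\cup\omega^2T\big(c(x)+c(\sigma)+\Lambda(A)\big)&&\text{for the sign $+$},\\
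&\omega^2T\big(c(x)+\Lambda(A)\big)\cup\omega T\big(c(x)+c(\sigma)+\Lambda(A)\big)&&\text{for the sign $-$}.
\end{align*}
As $\omega V\cap\omega^2V=0$, condition~\eqref{EqPi} becomes $\Lambda(A)=c(y)$ in the first case and $\Lambda(A)=c(y\sigma)$ in the second. So the automorphisms that remain are exactly the maps~\eqref{EqAction} given by elements of $L$.

This proves $\Aut(\Gamma)=FL$. The group $L$ normalizes $F$ and meets it trivially. Transitivity follows because $L\to\widehat Q$ is surjective.
\end{proof}

\begin{lemma}\label{LemRegular}
The graph $\Gamma$ is a Cayley graph if and only if $\widehat Q$ lifts, and it is a Haar graph if and only if $Q$ lifts.
\end{lemma}

\begin{proof}
If $C\leq L$ is a lift of $\widehat Q$, then $F\rtimes C$ is transitive of order $2q|W||Q|$, and so it is regular. If $C$ is a lift of $Q$, then $F\rtimes C$ is regular on each side.

Conversely, suppose that $R\leq\Aut(\Gamma)$ is regular on all vertices, or regular on each side. The second case covers Haar graphs, since the bipartition of the connected graph $\Gamma$ is unique. As $W$ and $L$ are $2$-groups, $\langle\delta\rangle$ is a Sylow $3$-subgroup of $\Aut(\Gamma)$. Since $q$ divides $|R|$, we may replace $R$ by a conjugate and assume $\delta\in R$.

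Consider the fibers $W\times\{(x,d,i)\}$. The group $K=W\rtimes H$ is normal in $\Aut(\Gamma)$ and stabilizes every fiber. Its index $q|\widehat Q|$ equals the number of fibers, so it is the full stabilizer of each fiber. Hence $P=R\cap K$ is regular on each fiber. In particular, $|P|=|W|$, and $P$ is normalized by $\delta$.

An element $w\mapsto Aw+b$ of $K$ commutes with $\delta$ if and only if $\omega b=b$, that is, $b=0$. Thus the centralizer of $\delta$ in $K$ is $H$. Since $H$ fixes a vertex, $P\cap H=1$. Consequently, the map
\[
P\to P,\qquad k\mapsto k^{-1}\delta^{-1}k\delta
\]
is injective. Its values lie in $W$, because $\delta$ centralizes $K/W$. Therefore $P=W$.

We now have $F\leq R$, and so $R=F\rtimes(R\cap L)$. The group $R\cap L$ meets $H$ trivially, so it projects injectively into $\widehat Q$. In the first case it has order $|\widehat Q|$. In the second case it has order $|Q|$ and projects into $Q$. This gives the required lift.
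\end{proof}

We collect the results of this section.

\begin{proposition}\label{PropGraph}
From a consistent matrix system one can construct a connected vertex-transitive bipartite graph $\Gamma$ of order $n=2^{O(a+|J|^2)}$, and generators of $\Aut(\Gamma)$, in time polynomial in $n$. The group $\Aut(\Gamma)$ is solvable of order at most $n^{\log n}$. The graph is Cayley if and only if the system has a solution, and it is Haar if and only if the system has a partial solution.
\end{proposition}

\begin{proof}
We have $n=2q|W||Q|$, with $|W|=2^{12a}$ and $|Q|\leq2^{|J|^2}$. There are $O(a^4)$ short forms, so $r$ and $q$ are polynomial in $a+|J|$. This gives the bound on $n$, and all the sets in the construction can be listed in time polynomial in $n$. Generators of $H$ and preimages in $L$ of the $x_i$ are found by solving linear equations. Together with $\delta$ and a basis of $W$, they generate $\Aut(\Gamma)$.

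By Lemma~\ref{LemAut}, $\Aut(\Gamma)$ is solvable of order $n|H|\leq n2^{3a^2}\leq n^{\log n}$. The last assertion follows from Lemmas~\ref{LemLift} and~\ref{LemRegular}.
\end{proof}

\section{Matrix systems from formulas}\label{Sec4}

The set $\cL$ is the same for all indices $i$, and only the bits $c_\Lambda(i)$ vary. We therefore first split a formula into pieces that can all be checked by one circuit. Using a routing network for such a purpose is a standard idea; see Marx~\cite{Marx}, and Curticapean, D\"oring, Neuen and Wang~\cite{CDNW} for Bene\v s networks. Our circuits consist of NOT gates and binary AND gates. A \emph{wire} is an input or the output of a gate.

\begin{lemma}\label{LemCube}
Given a $3$-CNF formula $\varphi$ with $N$ clauses, one can compute in polynomial time an integer $h$ with $2^h=\Theta(N^{1/5})$, a circuit $C(p,u,m_1,\dots,m_h)$ with $O(N^{4/5}\log N)$ wires, and a string $p_\nu$ for each vertex $\nu$ of the $h$-cube, with the following property. The formula $\varphi$ is satisfiable if and only if one can assign strings $u_\nu$ to the vertices and strings $m_e$ to the edges of the cube so that
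\[
C(p_\nu,u_\nu,m_{e(\nu,1)},\dots,m_{e(\nu,h)})=1\quad\text{for every }\nu.
\]
Here $e(\nu,\kappa)$ is the edge at $\nu$ in direction $\kappa$.
\end{lemma}

\begin{proof}
By repeating literals and clauses, assume that there are $2^{k-2}<2N$ clauses, each with exactly three literals. Give each clause four \emph{slots}: one for each literal and one unused. Index the slots by $\F_2^k$ so that the slots of a clause differ only in the last two coordinates. Let $\tau$ be a permutation of the slots that fixes the unused ones and has one cycle for each variable, running through the occurrences of that variable. Assignments to the variables then correspond to $\tau$-invariant functions $v_0\colon\F_2^k\to\F_2$, apart from the values at unused slots.

By the theorem of Bene\v s~\cite{Benes}, we can compute in polynomial time a factorization $\tau=\tau_1\cdots\tau_{2k-1}$ into permutations such that $\tau_j$ changes only coordinate $\kappa_j$. The sequence $(\kappa_j)$ is $1,2,\dots,k,\dots,2,1$. So $\varphi$ is satisfiable if and only if there are functions $v_0,\dots,v_{2k-1}\colon\F_2^k\to\F_2$ such that
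\begin{equation}\label{EqChecks}
v_0\text{ satisfies every clause},\qquad v_j=v_{j-1}\circ\tau_j\ \ (1\leq j\leq2k-1),\qquad v_{2k-1}=v_0.
\end{equation}

Let $h=\lfloor k/5\rfloor$, and assign each slot to the vertex of the $h$-cube given by its first $h$ coordinates. The string $u_\nu$ lists the values of all the $v_j$ on the slots of $\nu$. For an edge $e$ in direction $\kappa$, the string $m_e$ lists the values of $v_{j-1}$ on the slots of both ends of $e$, for each $j$ with $\kappa_j=\kappa$. The end whose $\kappa$-th coordinate is $0$ is listed first. The string $p_\nu$ records $\nu$, the signs of the literals in the slots of $\nu$, and which of these slots are moved by each $\tau_j$.

The circuit checks that $u_\nu$ agrees with the part of each $m_{e(\nu,\kappa)}$ that belongs to $\nu$. It also checks~\eqref{EqChecks} at the slots of $\nu$, reading values at neighboring vertices from the edge strings. There are $O(k2^{k-h})$ checks. Each involves a bounded number of input bits, in positions that do not depend on $\nu$. All checks pass at all vertices exactly when the edge strings are correct and~\eqref{EqChecks} holds.
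\end{proof}

Next we evaluate many AND gates with one matrix product. The device is that of Ruzsa and Szemer\'edi~\cite{RS}, and is also familiar from fast matrix multiplication~\cite{CW}.

\begin{lemma}\label{LemProducts}
Given $\ell\geq1$, one can compute in time polynomial in $\ell$ an integer $b=\ell^{1/2+o(1)}$ with $b^2\geq\ell$, and triples $(i_t,k_t,j_t)\in\{1,\dots,b\}^3$ for $1\leq t\leq\ell$, with the following properties. In each of the three lists $(i_t,k_t)_t$, $(k_t,j_t)_t$ and $(i_t,j_t)_t$, the positions are distinct. If $b\times b$ matrices $X$ and $Y$ vanish outside the first and second list respectively, then
\[
(XY)_{i_tj_t}=X_{i_tk_t}Y_{k_tj_t}\quad\text{for all }t.
\]
\end{lemma}

\begin{proof}
Behrend's construction~\cite{Behrend} gives, in time polynomial in $M$, a set $D\subseteq\{1,\dots,M\}$ of size $M^{1-o(1)}$ with no nontrivial three-term arithmetic progression. Choose $M=\ell^{1/2+o(1)}$ with $M|D|\geq\ell$, and put $b=3M$. Take any $\ell$ of the triples $(x,x+d,x+2d)$ with $1\leq x\leq M$ and $d\in D$. A nonzero term $X_{x,k}Y_{k,x+2d}$ requires $k-x\in D$ and $x+2d-k\in D$. These two numbers have sum $2d$, so both equal $d$.
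\end{proof}

\begin{proposition}\label{PropSystem}
Given a $3$-CNF formula $\varphi$ with $N$ clauses, one can compute in polynomial time two consistent matrix systems $\mathcal S$ and $\mathcal S'$, with $a\leq N^{2/5+o(1)}$ and $|J|\leq N^{1/5+o(1)}$, such that:
\begin{enumerate}[\rm(a)]
\item $\mathcal S$ has a partial solution, and it has a solution if and only if $\varphi$ is satisfiable;
\item $\mathcal S'$ has a partial solution if and only if $\varphi$ is satisfiable.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $h$, $C$ and the $p_\nu$ from Lemma~\ref{LemCube}. Add an input $f$, called the \emph{flag}, and let $C^*$ be the circuit $\neg(f\wedge\neg C)$. Let $\ell$ be its number of wires, and apply Lemma~\ref{LemProducts} to obtain $b$. Assign a separate triple to each AND gate of $C^*$.

Let $J$ consist of the vertices and edges of the $h$-cube, two elements being adjacent when they are incident. Put $a=2b(h+3)$. Then $a$ and $|J|$ satisfy the stated bounds.

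\smallskip
\textsf{Step 1}: the linear equations.
\smallskip

We require $X$ and $Y$ to be block diagonal, with blocks
\[
\begin{pmatrix}X_\beta&X'_\beta\\0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}Y_\beta&0\\Y'_\beta&0\end{pmatrix}\qquad(\beta\in\{0,1,\dots,h+1,*\})
\]
respectively, where each displayed entry is a $b\times b$ matrix. The product $X(i)Y(j)$ is then determined by the matrices
\begin{equation}\label{EqBlock}
X_\beta(i)Y_\beta(j)+X'_\beta(i)Y'_\beta(j).
\end{equation}
We also require $X_*$ and $Y_*$ to vanish outside the positions $(i_t,k_t)$ and $(k_t,j_t)$, respectively, that are assigned to gates. Each matrix in the table below is prescribed to be $I$ for the indices shown, and $0$ for all other indices $i\in J\cup\{\sigma\}$.
\begin{center}
\begin{tabular}{ll}
\hline
Matrix & Indices for which it equals $I$\\
\hline
$X_0$ and $X'_0$ & $\sigma$\\
$X_\kappa$ $(1\leq\kappa\leq h)$ & edges in direction $\kappa$\\
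$X_{h+1}$ & none\\
$Y'_\beta$ $(0\leq\beta\leq h+1)$ and $X'_*$ & vertices\\
\hline
\end{tabular}
\end{center}
Each of these requirements prescribes single entries, in positions that do not depend on $i$.

Identify the wires of $C^*$ with distinct entries as follows. The flag is the $(1,1)$ entry of $Y_0$, the bits of $m_\kappa$ are entries of $Y_\kappa$ for $1\leq\kappa\leq h$, and all other wires are entries of $Y_{h+1}$. Add the following \emph{circuit forms}, with the stated values when $i$ is a vertex $\nu$:
\begin{itemize}
\item each bit of the input $p$, with the value given by $p_\nu$;
\item the output wire, with value $1$;
\item $x+z$ for each NOT gate with input $x$ and output $z$, with value $1$;
\item $(X_*)_{i_tk_t}+x$, $(Y_*)_{k_tj_t}+y$ and $(Y'_*)_{i_tj_t}+z$ for each AND gate with inputs $x,y$, output $z$ and triple $(i_t,k_t,j_t)$, all with value $0$.
\end{itemize}
When $i$ is an edge or $\sigma$, every circuit form has value $0$. This defines $\mathcal S$. The system $\mathcal S'$ has one more circuit form, the flag, with value $1$ for vertices and $0$ otherwise.

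Both systems are consistent. For an edge or $\sigma$, set every unprescribed entry to $0$. For a vertex $\nu$, take $p=p_\nu$ and $f=1$, and set the remaining inputs and the outputs of all AND gates to $0$. The NOT gates determine the other wires, and the output wire is $1$ because it negates an AND gate. The entries of $X_*$, $Y_*$ and $Y'_*$ can then be chosen to fit.

\smallskip
\textsf{Step 2}: from solutions to assignments.
\smallskip

Consider a partial solution of either system. For a vertex $\nu$, block $*$ of (S2) gives $X_*(\nu)Y_*(\nu)=Y'_*(\nu)$. By Lemma~\ref{LemProducts}, every AND gate is evaluated correctly. So the wires at $\nu$ form a computation of $C^*$ with $p=p_\nu$ and output $1$.

Let $e$ be an edge at $\nu$ in direction $\kappa$. By~\eqref{EqBlock} and the table, block $\kappa$ of the equation $X(e)Y(\nu)=X(\nu)Y(e)$ reads
\[
Y_\kappa(\nu)+X'_\kappa(e)=0.
\]
Hence the two ends of $e$ have the same input $m_\kappa$. If every vertex has flag $1$, Lemma~\ref{LemCube} now shows that $\varphi$ is satisfiable.

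In $\mathcal S'$ the flags are $1$ by definition. In a solution of $\mathcal S$, block $0$ of $X(\sigma)Y(\nu)=X(\nu)Y(\sigma)$ reads $Y_0(\nu)+I=0$, so again all flags are $1$.

\smallskip
\textsf{Step 3}: from assignments to solutions.
\smallskip

Suppose that $f\in\F_2$ and strings $u_\nu$, $m_e$ are given for which $C^*$ has output $1$ at every vertex. For a vertex $\nu$, put $Y_0(\nu)=fI$, store the values of the other wires in their entries, and store the inputs of the AND gates in $X_*(\nu)$ and $Y_*(\nu)$. Put $Y'_*(\nu)=X_*(\nu)Y_*(\nu)$, and set all other unprescribed entries to $0$. The two ends of an edge $e$ in direction $\kappa$ then have the same matrix $Y_\kappa$, and we take this matrix as $X'_\kappa(e)$. Set all remaining unprescribed entries, for edges and for $\sigma$, to $0$.

The equations (S1) of $\mathcal S$ hold, and so do those of $\mathcal S'$ if $f=1$. We have $Y(i)=0$ unless $i$ is a vertex. So (S2) and (S3) reduce to
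\[
X(\nu)Y(\nu)=0,\qquad X(e)Y(\nu)=0\ \ (\nu\in e),\qquad X(\sigma)Y(\nu)=0.
\]
In these equations the first factor is supported on block $*$, on the block of the direction of $e$, and on block $0$, respectively. By~\eqref{EqBlock}, the first two equations always hold, and the third holds when $f=1$.

Taking $f=0$ and all strings zero gives a partial solution of $\mathcal S$. If $\varphi$ is satisfiable, then taking $f=1$ and the strings from Lemma~\ref{LemCube} gives a solution of both systems.
\end{proof}

\section{Proofs of the main results}\label{Sec5}

\begin{proof}[Proof of Theorem~$\ref{reduction}$]
Let $\mathcal S$ and $\mathcal S'$ be the systems from Proposition~\ref{PropSystem}, and let $\Gamma_\varphi$ and $\Gamma'_\varphi$ be the graphs obtained from them by Proposition~\ref{PropGraph}. Their orders $n$ satisfy
\[
\log n=O(a+|J|^2)\leq N^{2/5+o(1)},
\]
and the construction takes time polynomial in $n$ and $N$. All the remaining assertions follow from the two propositions.
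\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We may assume $\varepsilon<1$. Suppose that (a) or (b) can be decided in the stated time. Applying the algorithm to $\Gamma_\varphi$ or $\Gamma'_\varphi$, respectively, decides the satisfiability of $\varphi$ in time
\[
\exp\big(N^{2/5+o(1)}\big)+\exp\big(N^{1-2\varepsilon/5+o(1)}\big)=2^{o(N)}.
\]
This contradicts ETH. The reduction supplies generators of the automorphism group, so these may be included in the input.

For (c), let $\Gamma$ be a graph of order $n$ from (a), and add $(m-1)n$ isolated vertices. A semiregular group of automorphisms of the new graph with $m$ orbits has order $n$ and preserves $\Gamma$, so it is regular on $\Gamma$. Conversely, a regular group of automorphisms of $\Gamma$ can be made to act semiregularly on the isolated vertices. Thus the new graph is an $m$-Cayley graph if and only if $\Gamma$ is a Cayley graph. Its automorphism group is $\Aut(\Gamma)\times S_{(m-1)n}$, so (c) follows from (a).
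\end{proof}

\end{document}
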